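\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite,hyperref}
\usepackage{tikz}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem*{ai}{AI Declaration}

\DeclareMathOperator{\la}{la}
\DeclareMathOperator{\lla}{lla}

\title{The List Colouring Conjecture for Two Matroids is False}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every $k\geq2$, we construct a graphic matroid and a partition matroid whose ground set is the disjoint union of $k$ common bases, together with lists of size $k$ that admit no colouring by common independent sets. The example for $k=2$ has ten elements. Thus Galvin's theorem does not extend to matroid intersection, which answers a question of Kir\'aly and disproves a conjecture of B\'erczi, Schwarcz and Yamaguchi. The same method disproves the conjecture of An and Wu that list linear arboricity equals linear arboricity. It also shows that, for three matroids, the list chromatic number can exceed the chromatic number by an arbitrarily large amount.
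\end{abstract}

\section{Introduction}

Let $M_1,\dots,M_r$ be loopless matroids on a finite set $E$, and call a colouring of $E$ \emph{proper} if every colour class is independent in all of them. Write $\chi(M_1,\dots,M_r)$ for the fewest colours in a proper colouring, and $\chi_\ell(M_1,\dots,M_r)$ for the least $k$ such that a proper $L$-colouring exists whenever $L$ gives each element a list of $k$ colours. Two classical theorems say that lists cost nothing. Seymour~\cite{Seymour98} proved that $\chi_\ell=\chi$ for a single matroid. Galvin~\cite{Galvin95} proved it for two partition matroids; equivalently, every bipartite multigraph of maximum degree $\Delta$ can be properly edge-coloured from any lists of size $\Delta$. Kir\'aly~\cite{Kiraly13} asked whether their common generalisation
\[\chi_\ell(M_1,M_2)=\chi(M_1,M_2)\]
holds for every pair of matroids, and B\'erczi, Schwarcz and Yamaguchi~\cite{BSY21} conjectured that it does. We call this the \emph{List Colouring Conjecture for two matroids}.

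A number of special cases are known. Kir\'aly and Pap~\cite{KiralyPap10} verified the conjecture for two transversal matroids, for matroids of rank two and for the union of two spanning arborescences with the same root. Guo~\cite{Guo24} verified it for two generalised partition matroids. It is also true up to a constant factor. This was shown in~\cite{BSY21} for several classes of matroids; in general, Aharoni, Berger, Guo and Kotlar~\cite{ABGK24} proved that $\chi_\ell\leq r\chi$ for any $r$ matroids, and Berger and Guo~\cite{BergerGuo24} proved that $\chi_\ell(M_1,M_2)\leq\chi(M_1)+\chi(M_2)$. To our knowledge, no pair of matroids with $\chi_\ell>\chi$ was previously known. We give one for every value of $\chi$ other than $1$.

\begin{thm}
\label{th:main}
For every $k\geq2$, there are a graphic matroid $M_1$ and a partition matroid $M_2$ whose ground set is the disjoint union of $k$ common bases, such that $\chi(M_1,M_2)=k$ and $\chi_\ell(M_1,M_2)=k+1$.
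\end{thm}

The construction starts from an idea in Noel's counterexample~\cite{Noel26a} to the Partial List Colouring Conjecture. There, two terminals are attached to four cliques. The list of each clique is made of one half of the list of each terminal, so that, however the terminals are coloured, some clique runs short of colours. This cannot be copied directly, because an element of two matroids lies in only two parallel classes. However, two cliques are enough to ban half of the colours at a terminal. We do this at many terminals, and then force those terminals to receive different colours by means of $K_4$. The graph $K_4$ is the standard obstruction to packing common bases (see~\cite[Section~42.6c]{Schrijver03}), and related gadgets appear in the hardness proofs of~\cite{BCK23,HKK24}.

The method also applies to another conjecture of the same type. The \emph{linear arboricity} $\la(G)$ is the fewest colours needed to colour the edges of $G$ so that every colour class is a union of vertex-disjoint paths, and $\lla(G)$ is its list analogue. An and Wu (see~\cite{AnWu09}) conjectured that $\lla(G)=\la(G)$ for every graph $G$. They confirmed this for planar graphs of maximum degree at least $13$, and Kim and Postle~\cite{KimPostle21} proved that it holds asymptotically. Like the List Total Colouring Conjecture~\cite{Noel26b}, it is false.

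\begin{thm}
\label{th:linear}
For every $k\geq2$, there is a simple graph $G$ of maximum degree $2k$ with $\la(G)=k$ and $\lla(G)>k$.
\end{thm}

Finally, a third matroid allows a terminal to be tested against many cliques, and then the gap becomes unbounded.

\begin{thm}
\label{th:three}
For infinitely many $k$, there are partition matroids $M_1,M_2,M_3$ with $\chi(M_1,M_2,M_3)=k$ and $\chi_\ell(M_1,M_2,M_3)>k+\sqrt{k}/(4\log_2k)$.
\end{thm}

Theorem~\ref{th:main} is proved in the next section. The last section contains the other two proofs and some open questions.

\section{The Counterexample}

Fix $k\geq2$ and let $t=\lceil k/2\rceil+1$, so that $2\leq t\leq k$. Let $X=\{1,\dots,k\}$, let $Y$ and $Q$ be disjoint subsets of $X$ of size $\lfloor k/2\rfloor$, and let $P$ be a set of $\lceil k/2\rceil$ colours outside of $X$. Since $|X\setminus Y|=t-1$, any $t$ distinct colours of $X$ include a colour of $Y$.

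A \emph{bundle} is a set of $k-1$ parallel edges. Let $M_1$ be the graphic matroid of the multigraph with the following components.
\begin{itemize}
\item For $1\leq i\leq t$, there is a component on two vertices, joined by a bundle $B_{i,i}$ and one further edge $e_{i,i}$.
\item For $1\leq i<j\leq t$, there is a component on four vertices $o,u,v,w$. The vertex $o$ is joined to $u$, $v$ and $w$ by bundles $A_{i,j}$, $B_{i,j}$ and $B_{j,i}$, respectively. The remaining edges are $a_{i,j}=vw$, $e_{i,j}=uv$ and $e_{j,i}=uw$.
\end{itemize}
Reading subscripts modulo $t$, the sets
\[A_{i,j}\cup\{a_{i,j}\}\quad(1\leq i<j\leq t)\qquad\text{and}\qquad\{e_{i,j}\}\cup B_{i,j+1}\quad(1\leq i,j\leq t)\]
partition the edges into \emph{blocks} of size $k$. Let $M_2$ be the partition matroid whose independent sets contain at most one edge from each block. So, a colouring is proper precisely when no cycle is monochromatic and no block contains two edges of the same colour. Define a $k$-list assignment $L$ by giving
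\begin{itemize}
\item the list $Y\cup P$ to every edge of $B_{i,i}$, for $1\leq i\leq t$,
\item the list $P\cup Q$ to $e_{i,i}$, for $1\leq i\leq t$, and
\item the list $X$ to every other edge.
\end{itemize}
In the language of the introduction, $B_{i,i}$ is a clique whose terminals are $e_{i,i-1}$ and $e_{i,i}$, and it takes half of its list from each. The components are drawn in Figure~\ref{fig:components}. When $k=2$, the multigraph consists of a $K_4$ with lists $\{1,2\}$ and two pairs of parallel edges, each pair having lists $\{1,3\}$ and $\{2,3\}$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[
  vertex/.style={circle,fill=black,inner sep=0pt,minimum size=6pt},
  bundle/.style={line width=2.4pt},
  lab/.style={font=\footnotesize}]
  \node[vertex,label=below:$o$] (o) at (0,0) {};
  \node[vertex,label=above:$u$] (u) at (0,2.8) {};
  \node[vertex,label=left:$v$] (v) at (-2.9,-1.5) {};
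  \node[vertex,label=right:$w$] (w) at (2.9,-1.5) {};
  \draw[bundle] (o) -- node[lab,right,pos=0.35] {$A_{i,j}$} (u);
  \draw[bundle] (o) -- node[lab,above=3pt,pos=0.4] {$B_{i,j}$} (v);
  \draw[bundle] (o) -- node[lab,above=3pt,pos=0.4] {$B_{j,i}$} (w);
  \draw (u) -- node[lab,above left] {$e_{i,j}$} (v);
  \draw (u) -- node[lab,above right] {$e_{j,i}$} (w);
  \draw (v) -- node[lab,below] {$a_{i,j}$} (w);
  \node[vertex] (x) at (5.4,0.5) {};
  \node[vertex] (y) at (9,0.5) {};
  \draw[bundle] (x) to[bend left=40] node[lab,above] {$B_{i,i}:\ Y\cup P$} (y);
  \draw (x) to[bend right=40] node[lab,below] {$e_{i,i}:\ P\cup Q$} (y);
\end{tikzpicture}
\caption{The two kinds of component. Thick lines are bundles, and every edge on the left has list $X$.}
\label{fig:components}
\end{figure}

We begin by showing that there is no proper $L$-colouring. Suppose that $\varphi$ is one. The edges of a bundle receive distinct colours, so every bundle \emph{misses} exactly one colour of its list. We claim that, for $i\neq j$,
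\begin{equation}
\label{eq:cross}
B_{i,j}\text{ misses }\varphi(e_{i,j})\qquad\text{and}\qquad\varphi(e_{i,j})\neq\varphi(e_{j,i}).
\end{equation}
To see this, take $i<j$ and let $\alpha,\beta,\gamma\in X$ be the colours missed by the bundles from $o$ to $u$, $v$, $w$, respectively. There is no monochromatic triangle through $o$, and so
\[\varphi(uv)\in\{\alpha,\beta\},\qquad\varphi(uw)\in\{\alpha,\gamma\},\qquad\varphi(vw)\in\{\beta,\gamma\}.\]
The block $A_{i,j}\cup\{a_{i,j}\}$ forces $\varphi(vw)=\alpha$. Hence $\alpha\in\{\beta,\gamma\}$ and, by the symmetry between $v$ and $w$, we may assume that $\alpha=\beta$. Then $uv$ and $vw$ both have colour $\beta$, so $uw$ does not. Therefore $\varphi(uw)=\gamma\neq\beta$, which proves both parts of~\eqref{eq:cross} for $(i,j)$ and for $(j,i)$.

Now fix $i$. If neither $j$ nor $j+1$ is equal to $i$, then all edges of the block $\{e_{i,j}\}\cup B_{i,j+1}$ have list $X$. So $B_{i,j+1}$ misses $\varphi(e_{i,j})$, and~\eqref{eq:cross} gives $\varphi(e_{i,j})=\varphi(e_{i,j+1})$. It follows that the edges $e_{i,i+1},e_{i,i+2},\dots,e_{i,i-1}$ all have the same colour $c_i\in X$, and that $B_{i,i+1}$ misses $c_i$. By~\eqref{eq:cross}, the colours $c_1,\dots,c_t$ are distinct. Thus, we can choose $i$ with $c_i\in Y$.

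For this $i$, the bundle $B_{i,i}$ shares a block with $e_{i,i-1}$, and $c_i$ belongs to its list. So it misses $c_i$ and uses every colour of $P$. The bundle $B_{i,i+1}$ also misses $c_i$, and so it uses every colour of $Q$. But $e_{i,i}$ is parallel to the first of these bundles and shares a block with the second. No colour of its list $P\cup Q$ is left for it, a contradiction. Hence $\chi_\ell(M_1,M_2)\geq k+1$.

Next, we give a proper colouring with the $k$ colours of $X$. For all $i$ and $j$, give colour $i$ to $e_{i,j}$ and the colours of $X\setminus\{i\}$ to $B_{i,j}$. For $i<j$, give colour $i$ to $a_{i,j}$ and the colours of $X\setminus\{i\}$ to $A_{i,j}$. This is possible because $t\leq k$. Each colour appears exactly once in every block and in every two-vertex component. In the component indexed by $i<j$, colour $i$ forms the path $owvu$, colour $j$ forms the path $vouw$, and every other colour forms a star with centre $o$. So, every colour class is a common base. Since the blocks have size $k$, we get $\chi(M_1,M_2)=k$.

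It remains to show that lists of size $k+1$ suffice. Partition the edges a second time, into the two-vertex components and the sets
\[A_{i,j}\cup\{e_{i,j},e_{j,i}\},\qquad B_{i,j}\cup\{a_{i,j}\},\qquad B_{j,i}\qquad(i<j).\]
These parts have size at most $k+1$. Every cycle has two edges in one part; in a four-vertex component, take its two edges at the first of $u,v,w$ that it visits. Form a bipartite multigraph with the blocks on one side and the new parts on the other, where each element of the ground set joins the two sets that contain it. Its matchings are common independent sets of $M_1$ and $M_2$, and its maximum degree is $k+1$. So, Galvin's theorem gives $\chi_\ell(M_1,M_2)\leq k+1$, and Theorem~\ref{th:main} is proved.

\section{Two Variations}

\subsection*{Linear forests}

We keep the notation $k,t,X,Y,P,Q$. Call an edge-colouring \emph{linear} if every colour class is a union of vertex-disjoint paths. The graph for Theorem~\ref{th:linear} is assembled from two kinds of piece. Each piece has a \emph{palette} $W$ of $k$ colours, which is the list of all of its edges.

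A \emph{rope} between vertices $x$ and $y$ is built on a new copy of $K_{2k}$. By Walecki's theorem (see~\cite{Alspach08}), this clique decomposes into $k$ Hamilton paths. Every vertex has odd degree, so it is an end of exactly one of them. Join $x$ to one end of each path and $y$ to the other. The rope is then a union of $k$ edge-disjoint paths from $x$ to $y$. Conversely, in any linear colouring of a rope from $W$, every colour forms a path from $x$ to $y$. Indeed, the rope has $2k+2$ vertices and $k(2k+1)$ edges, so each colour forms a spanning path, and no vertex of degree $2k$ can be an end of such a path.

A \emph{link} is a copy of $K_{k,k}$ with one edge deleted, and the two vertices of degree $k-1$ are its \emph{ends}. It has $k^2-1$ edges. So, if it is coloured from $W$ with every colour class a matching, then $k-1$ colours form perfect matchings, and the last colour appears at every vertex except for the two ends. We say that the link \emph{misses} this colour.

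For $1\leq i\leq t$, arrange $t+1$ disjoint links in a ring by adding an edge from the second end of each link to the first end of the next. In cyclic order, name these $t+1$ \emph{connectors} $e_{i,j}$ for $j\in\{1,\dots,t\}\setminus\{i\}$, then $f_i$, then $g_i$. The link between $f_i$ and $g_i$ has palette $Y\cup P$ and all other links have palette $X$. The connector $g_i$ has list $P\cup Q$ and all other connectors have list $X$. We complete $G$ by adding ropes as follows.
\begin{itemize}
\item For $i<j$, pair the two endpoints of $e_{i,j}$ with the two endpoints of $e_{j,i}$, and join each pair by a rope with palette $X$.
\item Join each remaining vertex of each link to a new vertex of its own by a \emph{pendant} rope, whose palette is that of the link.
\end{itemize}
Then $G$ is simple and has maximum degree $2k$. Every vertex of a link lies on exactly one rope, and this rope has the same palette as the link.

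Suppose that $G$ has a linear colouring from these lists. At each vertex of a link, the rope uses every colour of the palette once. So, the colour classes in the link are matchings, and the link misses one colour. Moreover, if a connector at one of its ends has a colour in its palette, then this must be the missed colour. It follows that $f_i$ and the connectors $e_{i,j}$ of ring $i$ all have the same colour $c_i\in X$, and that the link after $g_i$ misses $c_i$. If $c_i=c_j$ with $i\neq j$, then $e_{i,j}$, $e_{j,i}$ and the two ropes between them contain a monochromatic cycle. So $c_1,\dots,c_t$ are distinct, and $c_i\in Y$ for some $i$. The link before $g_i$ then misses $c_i$ too. This link denies $g_i$ the colours of $P$ and the next link denies it the colours of $Q$, a contradiction. Thus $\lla(G)>k$.

Now ignore the lists. Give colour $i$ to all connectors of ring $i$, colour each link of this ring by $k$ matchings so that it misses $i$, and give the $k$ paths of each rope different colours of $X$. Every vertex meets at most two edges of each colour. A link vertex with a pendant rope lies on no monochromatic cycle, because one of its two edges of any given colour begins a path that ends inside the rope. Every edge of a link has such an endpoint, as do $f_i$ and $g_i$. So, a monochromatic cycle would have to consist of $e_{i,j}$, $e_{j,i}$ and a path from each of the two ropes between them, for some $i\neq j$. These two connectors have different colours, and so the colouring is linear. As $G$ has maximum degree $2k$, we conclude that $\la(G)=k$, which proves Theorem~\ref{th:linear}.

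\subsection*{Three matroids}

Let $d$ be a large odd integer, and put
\[K=2^d,\qquad s=2\left\lfloor\frac{\sqrt{K}}{6d}\right\rfloor,\qquad k=K-s,\qquad m=k/2.\]
Regard $\Omega=\mathbb{F}_2^d$ as a set of colours, and let $R$ be a set of $K/2$ further colours. Take a complete binary tree of depth $d+1$, which has $2K$ leaves. For each of the $2K-2$ affine hyperplanes $H$ of $\Omega$, choose a different leaf $u_H$ and attach a $4$-cycle $u_Hx_Hy_Hz_H$ on three new vertices. The resulting graph $F$ is bipartite and has maximum degree three, so its edges split into three matchings by K\H{o}nig's theorem.

Each of these matchings defines a partition matroid on $V(F)\times\{1,\dots,m\}$. Its blocks are $\{v,w\}\times\{1,\dots,m\}$ for each edge $vw$ of the matching and $\{v\}\times\{1,\dots,m\}$ for each uncovered vertex $v$. A proper colouring for the three matroids amounts to a choice of a set $\varphi(v)$ of $m$ colours for each vertex $v$, with adjacent vertices receiving disjoint sets. Since $F$ is bipartite and has an edge, $\chi(M_1,M_2,M_3)=2m=k$.

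Give the list $H\cup R$ to the elements over $x_H$, the list $(\Omega\setminus H)\cup R$ to the elements over $y_H$, and the list $\Omega$ to all other elements. All of these lists have size $K$. Suppose that $\varphi$ is a proper colouring from them, and write $\delta_H(S)=|S\cap H|-|S\setminus H|$ for $S\subseteq\Omega$. The disjoint sets $\varphi(x_H)$ and $\varphi(y_H)$ lie in the union of $R$, $H\setminus\varphi(u_H)$ and $(\Omega\setminus H)\setminus\varphi(z_H)$. Also, $\Omega\setminus\varphi(z_H)$ consists of $\varphi(u_H)$ and $s$ other colours. Therefore
\[K-s=2m\leq \frac K2+\left(\frac K2-|\varphi(u_H)\cap H|\right)+\bigl(|\varphi(u_H)\setminus H|+s\bigr),\]
which says that $\delta_H(\varphi(u_H))\leq2s$.

If two vertices of the tree have a common neighbour $w$ in the tree, then their sets are $m$-element subsets of $\Omega\setminus\varphi(w)$, which has size $m+s$. So, their values of $\delta_H$ differ by at most $2s$. Let $S$ be the set assigned to the root. Moving from $u_H$ to the root in $(d+1)/2$ such steps, we get
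\begin{equation}
\label{eq:balanced}
\delta_H(S)\leq(d+3)s\quad\text{for every affine hyperplane }H.
\end{equation}
We finish with the usual Hadamard bound from discrepancy theory (see~\cite{Spencer85}). The hyperplanes form $K-1$ complementary pairs, and complementing $H$ changes the sign of $\delta_H(S)$. By Parseval's identity, the sum of $\delta_H(S)^2$ over one member of each pair is $Km-m^2\geq Km/2$. Hence some $H$ has $\delta_H(S)\geq\sqrt{m/2}=\sqrt{k}/2$. This contradicts~\eqref{eq:balanced} for large $d$, because $(d+3)s\leq(1/3+o(1))\sqrt{k}$. So $\chi_\ell(M_1,M_2,M_3)>k+s$. Since $s=(1/3+o(1))\sqrt{k}/\log_2k$, Theorem~\ref{th:three} follows.

\medskip

Several weaker forms of the two conjectures survive. Theorem~\ref{th:main} with $k=2$ and the bound of~\cite{ABGK24} place the supremum of $\chi_\ell(M_1,M_2)/\chi(M_1,M_2)$ between $3/2$ and $2$, but we do not know whether two matroids can ever satisfy $\chi_\ell\geq\chi+2$. Our examples rely on $K_4$, and so they say nothing about strongly base orderable matroids. Likewise, Theorem~\ref{th:linear} does not contradict the bound $\lla(G)\leq\lceil(\Delta(G)+1)/2\rceil$, which is also part of the List Linear Arboricity Conjecture.

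\begin{ai}
This note was written by an AI system. None of the proofs uses computer calculations. The account of earlier work is given to the best of the writer's knowledge.
\end{ai}

\end{document}
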